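\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mK}{\overline{K}}

\begin{document}

\title{Jones polynomial and chirally cosmetic surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a knot with $V_K'''(1)+3V_K''(1)\neq0$. We prove that the Dehn surgeries on $K$ are pairwise non-homeomorphic, whatever their orientations, if $V_K''(1)\geq0$, or if $V_K''(1)\leq-10^{14}$ and $K$ does not have the Alexander polynomial of a $(2,n)$ torus knot. For alternating knots no condition on $V_K''(1)$ is needed, and the $(2,n)$ torus knots are the only exceptions. We also show that a positive knot has no chirally cosmetic surgeries unless it is an L-space knot.
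\end{abstract}
\maketitle

\section{Introduction}

Let $S^3_r(K)$ be the result of \emph{Dehn surgery} with slope $r$ on a knot $K\subset S^3$, and write $\cong$ for orientation-preserving homeomorphism. Surgeries with distinct slopes $r,r'$ are \emph{purely cosmetic} if $S^3_r(K)\cong S^3_{r'}(K)$, and \emph{chirally cosmetic} if $S^3_r(K)\cong-S^3_{r'}(K)$. Ichihara and Wu \cite[Theorem 1.1]{IW} ruled out purely cosmetic surgeries when the Jones polynomial has $V_K''(1)\neq0$ or $V_K'''(1)\neq0$. By \cite{NW,Han,DLM}, only the slopes $\pm2$ on genus two knots with trivial Alexander polynomial can be purely cosmetic for a nontrivial knot. A recent preprint \cite{OAI}, which we do not use, announces a proof that this case does not occur either.

Chirally cosmetic surgeries do occur. The slopes $\pm r$ are chirally cosmetic on every amphichiral knot, and Ren \cite{Ren} recently found asymmetric knots on which the slopes $\pm1/q$ are. The known examples with $r'\neq-r$ are those of Mathieu and Rong on the torus knots $T_{2,n}$ and their mirror images. For $T_{2,n}$ the slopes are
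\begin{equation}\label{rong}
\frac{2n^2(2j+1)}{n(2j+1)+1}\quad\text{and}\quad\frac{2n^2(2j+1)}{n(2j+1)-1},\qquad j\geq0;
\end{equation}
see \cite{Mat} and \cite[Corollary A.2]{IIS}.

Our main result removes the orientation from the conclusion of the theorem of Ichihara and Wu. Let $\mK$ be the mirror image of $K$, and let $h_0(K)=-\frac12d(S^3_1(K))\geq0$ be the concordance invariant usually called $V_0$. We call $K$ an \emph{L-space knot} if some surgery of finite slope, positive or negative, is an L-space.

\begin{theorem}\label{main}
Let $K$ be a knot with $V_K'''(1)+3V_K''(1)\neq0$. Assume one of the following.
\begin{itemize}
\item[(a)] $V_K''(1)\geq0$.
\item[(b)] $V_K''(1)\leq-10^{14}$, and $\Delta_K$ is not the Alexander polynomial of a $(2,n)$ torus knot.
\item[(c)] $h_0(K)h_0(\mK)=0$, and $K$ is not an L-space knot.
\end{itemize}
Then for distinct slopes $r$ and $r'$ there is no homeomorphism between $S^3_r(K)$ and $S^3_{r'}(K)$, either preserving or reversing orientation.
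\end{theorem}

The figure-eight knot, which has $V_K''(1)=6$, shows that the first hypothesis cannot be replaced by that of \cite{IW}. The knots $T_{2,n}$ show that the exclusions in (b) and (c) cannot be dropped. For $r'=-r$ the theorem is due to Ito \cite{Ito}. What is new is the case $r'\neq-r$, where we prove the following. Here $g$ is the genus, $a_2(K)=-\frac16V_K''(1)$ is the $z^2$-coefficient of the Conway polynomial, and $t_s(K)$ are the torsion coefficients of $\Delta_K$.

\begin{theorem}\label{slopes}
Suppose that $K$ is nontrivial and $S^3_r(K)\cong-S^3_{r'}(K)$ with $r'\neq\pm r$.
\begin{itemize}
\item[(a)] We have $t_s(K)\geq0$ for all $s\geq0$ and $t_{g-1}(K)>0$. In particular $\deg\Delta_K=g$ and $a_2(K)>0$.
\item[(b)] If $rr'<0$, then $h_0(K)>0$, $h_0(\mK)>0$ and $a_2(K)<10^{13}$.
\item[(c)] If $rr'>0$ and $g\geq10^4$, then $K$ is an L-space knot with $\Delta_K=\Delta_{T_{2,n}}$, where $n=2g+1$, and $|r|,|r'|$ are the slopes \eqref{rong}.
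\end{itemize}
\end{theorem}

Ozsv\'ath and Szab\'o \cite{OSrat} showed that $rr'>0$ forces $K$ to be an L-space knot. Further obstructions come from Casson-type, finite type and quantum invariants \cite{Ito,IIS,IIS2}. The closest work to (b) is that of Varvarezos \cite{Var}, who constrained slopes of opposite signs when $\tau(K)=g$ and excluded them for L-space knots. Among alternating knots, chirally cosmetic surgeries have been classified for knots of genus one \cite{IIS}, odd pretzel knots \cite{Var}, positive two-bridge knots with at most $31$ crossings \cite{HLTZ}, and special alternating knots with sufficiently many twist regions \cite{Ito2}. Hyperbolic knots with at most $15$ crossings were checked in \cite{FPS}. Theorem \ref{slopes} applies to all alternating knots.

\begin{corollary}\label{alt}
Let $K$ be a nontrivial alternating knot which is not a $(2,n)$ torus knot. If the slopes $r,r'$ are chirally cosmetic on $K$, then $r'=-r$, $\sigma(K)=0$ and $V_K'''(1)+3V_K''(1)=0$.
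\end{corollary}

\begin{remark}
We expect that $r'\neq-r$ happens only for $(2,n)$ torus knots, but we do not prove this. Three cases are left: L-space knots of genus less than $10^4$, L-space knots with the Alexander polynomial of $T_{2,n}$, and knots satisfying all the conditions in Theorem \ref{slopes}(a) and (b). The constants have not been optimized.
\end{remark}

There are two ingredients. The first is that the odd part of $HF^+(S^3_{p/q}(K))$ grows with $q$ at the same rate for $K$ and $\mK$. The second is that the correction terms of a manifold with two surgery descriptions determine a finite set of lattice points in the plane, which is equidistributed in four different directions. The method of comparing the Casson--Walker invariant with correction terms comes from Ni and Wu \cite{NW}.

Section 2 treats the parity of Floer homology and proves Theorem \ref{slopes}(a). Section 3 constructs the lattice points. Parts (b) and (c) are proved in Sections 4 and 5, and Theorem \ref{main} at the end of Section 5. Section 6 is devoted to examples.

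\section{Parity of Floer homology}

We use coefficients in $\mathbb F=\Z/2$. The words \emph{even} and \emph{odd} refer to the $\Z/2$-grading in which the towers $\mathcal T=\mathbb F[U,U^{-1}]/U\mathbb F[U]$ are even. If $\Delta_K(t)=\sum c_nt^n$ is the symmetrized Alexander polynomial, then $t_s=\sum_{n\geq1}nc_{s+n}$ for $s\geq0$, and
\begin{equation}\label{torsion}
\Delta_K(t)=1+(t-2+t^{-1})\sum_{s\in\Z}t_{|s|}t^s,\qquad a_2(K)=\sum_{s\in\Z}t_{|s|}.
\end{equation}

Let $C=CFK^\infty(K)$, $A_s=C\{i\geq0\text{ or }j\geq s\}$ and $B=C\{i\geq0\}$. We recall some facts from \cite{OSknot,OSrat,NW}. We have $H_*(B)=\mathcal T$, and $H_*(A_{-s})\cong H_*(A_s)$ with an even grading shift. The projection $A_s\to B$ maps the tower in $H_*(A_s)$ onto $H_*(B)$ by $U^{h_s}$. These integers $h_s=h_s(K)$ are called $V_s$ in \cite{NW}. They satisfy $h_s-h_{s+1}\in\{0,1\}$, and $h_s=0$ for $s\geq g$. For $s\geq0$ put
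$$M_s(K)=H_*(C\{i<0,\ j\geq s\}),\qquad o(K)=\sum_{s\in\Z}\dim M_{|s|}(K)_{\rm odd}.$$

\begin{lemma}\label{M}
Let $K$ be a nontrivial knot and $s\geq0$.
\begin{itemize}
\item[(a)] $\chi(M_s)=t_s$, and $M_{g-1}\neq0$.
\item[(b)] $\dim(M_s)_{\rm even}\geq h_s$, and $(M_s)_{\rm odd}\cong H_{\rm odd}(A_s)$.
\item[(c)] $o(\mK)=o(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
A generator of Alexander grading $s+n$, with $n\geq1$, has exactly $n$ translates in the region $\{i<0,\ j\geq s\}$. Hence $\chi(M_s)=t_s$. Using a reduced complex we get $M_{g-1}\cong\widehat{HFK}(K,g)$, which is nonzero by \cite{OSgenus}.

The complex $C\{i<0,\ j\geq s\}$ is the kernel of $A_s\to B$, and this map is onto in homology. So $M_s$ is the kernel of $H_*(A_s)\to\mathcal T$, which gives (b).

The complex of $\mK$ is dual to $C$, with gradings and filtrations negated. Thus $M_s(\mK)$ is dual to the homology of $C\{i>0,\ j\leq-s\}$. The symmetry exchanging $i$ and $j$ identifies this with the homology of $C\{i\leq-s,\ j>0\}$, and $U^{1-s}$ carries the latter complex to $C\{i<0,\ j\geq s\}$. Each step preserves parity, so (c) follows.
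\end{proof}

\begin{proposition}\label{odd}
For coprime $p,q>0$ we have $\dim HF^+_{\rm odd}(S^3_{p/q}(K))=q\cdot o(K)$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{OSrat}, $HF^+(S^3_{p/q}(K))$ is the homology of the cone of a parity-preserving map from $\bigoplus_{n\in\Z}A_{\lfloor n/q\rfloor}$ to a direct sum of copies of $B$. As the slope is positive, this map is onto in homology \cite[Section 2]{NW}, and $HF^+$ is its kernel. The target has no odd homology, so the kernel contains all the odd homology of the source. Each $A_s$ occurs $q$ times, and Lemma \ref{M}(b) applies.
\end{proof}

The group $HF^+(S^3_{p/q}(K))$ is described in detail in \cite{Gai}, and parity was used to control the signs of torsion coefficients of knots with Seifert fibered surgeries in \cite{OSseif}.

\begin{proof}[Proof of Theorem \ref{slopes}(a)]
Neither slope is $\infty$, by \cite{GL}. Comparing first homology, we may write $|r|=p/q_1$ and $|r'|=p/q_2$ with $p,q_1,q_2>0$ and $q_1\neq q_2$. We claim that $o(K)=0$.

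If $rr'<0$, say $r>0$, then $S^3_{p/q_1}(K)\cong S^3_{p/q_2}(\mK)$. Proposition \ref{odd} and Lemma \ref{M}(c) give $q_1o(K)=q_2o(K)$, and the claim follows. If $rr'>0$, then $S^3_r(K)$ is an L-space by \cite[Theorem 9.8]{OSrat}, and the claim follows from the same two results. Now Lemma \ref{M}, applied to $K$ and $\mK$, yields
\begin{equation}\label{even}
t_s(K)=\dim M_s(K)\geq\max\{h_s(K),h_s(\mK)\},\qquad t_{g-1}(K)>0.
\end{equation}
The remaining assertions follow from \eqref{torsion}.
\end{proof}

\section{Correction terms and Dedekind sums}

For integers $h$ and $n\geq1$ put $S(h,n)=12\sum_{i=1}^{n-1}(\frac in-\frac12)\{\frac{hi}{n}\}$, where $\{\cdot\}$ is the fractional part. For coprime $h,n$ this is twelve times the Dedekind sum. It then depends only on $h$ modulo $n$, is odd in $h$, and is unchanged when $h$ is inverted modulo $n$. Moreover \cite{RG},
\begin{equation}\label{recip}
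|S(h,n)|\leq S(1,n)=\frac{(n-1)(n-2)}{n},\qquad S(h,n)+S(n,h)=\frac{h^2+n^2+1}{hn}-3\quad(h>0).
\end{equation}
We also need the three-term form of reciprocity \cite{RG,Gir}. Let $h/n$ and $j/l$ be reduced fractions with $n,l>0$ and $hl-jn=\epsilon b$, where $b>0$ and $\epsilon=\pm1$. Then for some $h'$ prime to $b$,
\begin{equation}\label{three}
S(h,n)=S(j,l)+S(h',b)+\epsilon\Big(\frac{n^2+l^2+b^2}{nlb}-3\Big).
\end{equation}

\begin{lemma}\label{step}
For all $h$ we have $S(h,n)-S(h+1,n)\leq(n^2-1)/(2n)$.
\end{lemma}

\begin{proof}
The difference $\{hi/n\}-\{(h+1)i/n\}$ is $-i/n$ or $1-i/n$. So the left side is at most
$$-S(1,n)+12\sum_{n/2<i<n}\Big(\frac in-\frac12\Big)\leq-\frac{(n-1)(n-2)}{n}+\frac{3(n-1)^2}{2n}=\frac{n^2-1}{2n}.\qedhere$$
\end{proof}

Write $\|z\|$ for the least absolute value of an integer in the residue class $z$.

\begin{lemma}\label{interval}
Let $I\subset\Z/n$ consist of $k$ consecutive residues, and let $J$ be a $k$-term progression whose difference $w$ is a unit. If $|J\setminus I|\leq e$ for an integer $e$ with $\min\{k,n-k\}\geq6e+2$, then $w\equiv\pm1$.
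\end{lemma}

\begin{proof}
We have $|(I+z)\setminus I|=\min\{\|z\|,k,n-k\}$ and $|(J+hw)\setminus J|\leq h$. Hence $\|hw\|\leq h+2e$ for $1\leq h\leq2e+1$. If $h\leq2e$ and $h\|w\|\leq h+2e$, then $(h+1)\|w\|\leq6e+1<n/2$, so $(h+1)\|w\|=\|(h+1)w\|\leq h+1+2e$. By induction $(2e+1)\|w\|\leq4e+1$.
\end{proof}

Fix a knot $K$ and coprime $p,q>0$, and let $L(p,q)$ be $p/q$ surgery on the unknot. The Casson--Walker invariant, which changes sign with the orientation, is \cite{BL,NW}
\begin{equation}\label{CW}
\lambda(S^3_{p/q}(K))=-\frac{S(q,p)}{24}+\frac qp\,a_2(K).
\end{equation}
With the standard affine labeling of Spin$^c$ structures by $0\leq i<p$, Ni and Wu \cite[Proposition 1.6]{NW} proved that
$$d(S^3_{p/q}(K),i)=d(L(p,q),i)-2\max\{h_{\lfloor i/q\rfloor},h_{\lceil(p-i)/q\rceil}\}.$$
If $I_s$ denotes the image of the integer interval $[-(s-1)q,\,sq-1]$ in $\Z/p$, this reads
\begin{equation}\label{NiWu}
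d(S^3_{p/q}(K),i)=d(L(p,q),i)-2\sum_{s\geq1}(h_{s-1}-h_s)\mathbf 1_{I_s}(i).
\end{equation}
The correction terms of $L(p,q)$ add up to $pS(q,p)/12$; see \cite{NW}. Therefore
\begin{equation}\label{sumd}
\sum_id(S^3_{p/q}(K),i)=\frac{pS(q,p)}{12}-2D,\qquad D=\sum_{s\geq1}(h_{s-1}-h_s)\min\{p,(2s-1)q\}.
\end{equation}
Note that $D=0$ if and only if $h_0=0$. To the surgery we attach
$$\Gamma=\{s\geq1: h_{s-1}>h_s,\ (2s-1)q<p\},\qquad\Delta_\Gamma(t)=1+(1-t)\sum_{s\in\Gamma}(t^{-s}-t^{s-1}),$$
and the numbers $T=\sum_{s\in\Gamma}(2s-1)$ and $\gamma=2\max\Gamma-1$, with $\gamma=-1$ if $\Gamma$ is empty. Clearly
\begin{equation}\label{sizes}
\gamma<\frac pq,\qquad|\Gamma|\leq\frac{\gamma+1}{2},\qquad\max\{\gamma,|\Gamma|^2\}\leq T\leq\sum_{s\in\Z}h_{|s|},\qquad qT\leq D.
\end{equation}
For $k\geq1$, set $\Z_k=\Z+\frac{k-1}{2}$ and define a function $P$ on $\Z_k$ by
$$\sum_xP(x)t^x=t^{-(k-1)/2}(1+t+\dots+t^{k-1})\Delta_\Gamma(t).$$

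\begin{lemma}\label{P}
The function $P$ satisfies $P(-x)=P(x)$ and has the following properties.
\begin{itemize}
\item[(a)] Along each residue class modulo $k$, its nonzero values are $+1,-1,+1,\dots,+1$ in order.
\item[(b)] The largest point of its support is $(k+\gamma)/2$, and $P=1$ on the $k-\gamma-1$ central points of $\Z_k$ when this number is positive.
\item[(c)] Its $\ell^1$-distance from the indicator function of the $k$ central points is at most $4|\Gamma|$.
\item[(d)] $\sum x^2P(x)=k(k^2-1)/12+2kT$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Delta_\Gamma(t)/(1-t)=\sum_{n\in W}t^n$, where $W$ is obtained from $\Z_{\geq0}$ by replacing $s-1$ with $-s$ for each $s\in\Gamma$. So $P(n-\frac{k-1}{2})=\mathbf 1_W(n)-\mathbf 1_W(n-k)$, and (a)--(c) follow. Symmetry and (d) hold because $\Delta_\Gamma$ is symmetric, $\Delta_\Gamma(1)=1$ and $\Delta_\Gamma''(1)=2T$.
\end{proof}

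A function from the support of $P$ to a coset of $\Z$ is \emph{balanced} if the preimage of each of the $k$ residue classes modulo $k$ has total weight $1$ with respect to $P$. By (a), the identity is balanced.

The next proposition compares two surgeries. The group ring identity in its proof is the analogue for correction terms of the Reidemeister torsion formula used by Wang \cite{Wang}. The integer $k$ plays the role of the homology class of the dual knot in a lens space surgery \cite{Ras}. Subscripts $1,2$ refer to the two surgeries.

\begin{proposition}\label{match}
Suppose $S^3_{p/q_1}(K_1)\cong\eta S^3_{p/q_2}(K_2)$, where $\eta=\pm1$, $p\geq3$, $q_1,q_2>0$ and $\gamma_1,\gamma_2<p/2$. Then there are an integer $1\leq k<p/2$ with $q_1q_2k^2\equiv\eta\pmod p$, and a bijection $x\mapsto y$ between the supports of $P_1$ and $P_2$ with $P_1(x)=P_2(y)$, such that
$$u=\frac{q_1kx-y}{p}\qquad\text{and}\qquad u'=\frac{q_2ky-\eta x}{p}$$
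take values in $\Z_k$ and are balanced.
\end{proposition}

\begin{proof}
Let $Y=S^3_{p/q_1}(K_1)$. Write $H=H^2(Y;\Z)$ multiplicatively, and identify it with ${\rm Spin}^c(Y)$ by choosing a base point. In $\mathbb Q[H]$ put $F=\frac12\sum d(Y,\mathfrak s)\,\mathfrak s$, let $\Sigma$ be the sum of all elements of $H$, and let $\doteq$ denote equality up to multiplication by an element of $H$. We claim that there are generators $\alpha_1,\alpha_2$ of $H$ such that, with $\mu_i=\alpha_i^{q_i}$,
\begin{equation}\label{ring}
(1-\alpha_1)(1-\mu_1)F\doteq\tfrac1p\Sigma-\Delta_{\Gamma_1}(\mu_1),\qquad(1-\alpha_2)(1-\mu_2)\,\eta F\doteq\tfrac1p\Sigma-\Delta_{\Gamma_2}(\mu_2).
\end{equation}
Consider one of the surgeries, and let $\alpha$ be the generator which raises the label $i$ by one. For $q<p$, the recursion
$$d(L(p,q),i)=\frac{(2i+1-p-q)^2}{4pq}-\frac14-d(L(q,p),i\bmod q),\qquad0\leq i<p+q,$$
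of \cite[Proposition 4.8]{OSabs} gives $d(L(p,q),i+q)-d(L(p,q),i)=(2i+1-p)/p$ for $0\leq i<p$. Hence $(1-\alpha)(1-\mu)\cdot\frac12\sum d(L(p,q),i)\alpha^i=\frac1p\Sigma-\mu$. Also $(1-\alpha)\sum_{i\in I_s}\alpha^i$ equals $\mu^{1-s}-\mu^s$ if $(2s-1)q<p$, and vanishes otherwise. So \eqref{ring} follows from \eqref{NiWu}. For $q>p$ the set $\Gamma$ is empty, and the correction terms are those of $L(p,q\bmod p)$ plus a constant, so \eqref{ring} holds as well.

Replacing $\alpha_2$ by its inverse preserves \eqref{ring}. We may therefore assume $\alpha_2=\mu_1^k$ with $1\leq k<p/2$. Write $\alpha_1=\mu_2^{\eta l}$ with $1\leq l<p$, so that $1-\alpha_1\doteq\eta(1-\mu_2^l)$. Computing $(1-\alpha_1)(1-\alpha_2)F$ from each identity in \eqref{ring}, we get
$$\tfrac kp\Sigma-(1+\dots+\mu_1^{k-1})\Delta_{\Gamma_1}(\mu_1)\doteq\tfrac lp\Sigma-(1+\dots+\mu_2^{l-1})\Delta_{\Gamma_2}(\mu_2).$$
Reducing modulo $\Z[H]$ shows that $l=k$. Then $\mu_1=\mu_2^{\eta q_1k}$ and $\mu_2=\mu_1^{q_2k}$, whence $q_1q_2k^2\equiv\eta$.

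The support of $P_i$ has diameter $k+\gamma_i<p$, so it injects modulo $p$. The last display and the symmetry of $P_2$ now give a weight-preserving bijection $x\mapsto y$ for which $q_1kx-y$ is constant modulo $p$. Thus $u$ takes values in one coset $c+\Z$. Since $p$ is prime to $k$, two points have the same $u$ modulo $k$ exactly when they have the same $y$ modulo $k$. So $u$ is balanced, and consequently $\sum P_1u\equiv kc+k(k-1)/2\pmod k$. But $\sum P_1u=0$ by the symmetry of $P_1$ and $P_2$. Therefore $c\in\Z_k$. The same argument applies to $u'$.
\end{proof}

\section{Slopes of opposite signs}

In this section we prove Theorem \ref{slopes}(b). Its hypothesis says that
$$S^3_{p/q_1}(K_1)\cong S^3_{p/q_2}(K_2),\qquad q_1>q_2>0,\qquad\{K_1,K_2\}=\{K,\mK\}.$$
Write $a_2=a_2(K)$, which is positive by Theorem \ref{slopes}(a). Equations \eqref{CW} and \eqref{sumd} give
\begin{equation}\label{delta}
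\delta:=S(q_1,p)-S(q_2,p)=\frac{24(q_1-q_2)a_2}{p}=\frac{24(D_1-D_2)}{p}>0.
\end{equation}
In particular $p\geq3$ and $h_0(K_1)>0$. From \eqref{recip} we obtain
\begin{equation}\label{upper}
\delta<q_1+q_2+(q_1-q_2)\Big(\frac1p-\frac{p}{q_1q_2}\Big).
\end{equation}
By \eqref{sizes} and \eqref{even}, $\gamma_1<p/2$ and $T_1,T_2\leq a_2$. In the next two lemmas we assume that also $\gamma_2<p/2$, and apply Proposition \ref{match} with $\eta=1$. Define $m$ by $pm=q_1q_2k^2-1$. It is a positive integer, and $mx=q_2ku+u'$.

\begin{lemma}\label{dual}
Neither $k$ nor $q_2k$ is congruent to $\pm1$ modulo $p$ or modulo $m$. Moreover,
$$2\leq k<12(|\Gamma_1|+|\Gamma_2|)+2,\qquad2k^2\leq m^2,\qquad(q_1-q_2)(k^2-1)<2m^2.$$
\end{lemma}

\begin{proof}
Since $pm\equiv-1\pmod{q_i}$, we have $S(p,q_i)=-S(m,q_i)$. Reciprocity gives
$$S(q_i,p)+S(q_i,m)=\Big(\frac1p+\frac1m\Big)\frac{pm+1+q_i^2}{q_i}-6.$$
Subtract the two equations and use $\delta>0$ to get
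\begin{equation}\label{deltam}
S(q_2,m)-S(q_1,m)=\delta+\Big(\frac1p+\frac1m\Big)(q_1-q_2)(k^2-1)>\frac{(q_1-q_2)(k^2-1)}{m}.
\end{equation}
Let $n$ be $p$ or $m$, so that $q_1q_2k^2\equiv1\pmod n$. If $k\equiv\pm1$ or $q_2k\equiv\pm1$, then $q_1\equiv q_2^{\pm1}$ and $S(q_1,n)=S(q_2,n)$. This contradicts \eqref{delta} or \eqref{deltam}. In particular $k\geq2$.

The left side of \eqref{deltam} is less than $2m$ by \eqref{recip}. It is at most $(q_1-q_2)(m^2-1)/(2m)$ by Lemma \ref{step}. These bounds give the last two inequalities.

Finally, an affine map of multiplier $q_2k$ carries $P_2$ to $P_1$ modulo $p$. By Lemma \ref{P}(c), the image $J$ of the $k$ central points and the set $I$ of $k$ central points satisfy $|J\setminus I|\leq2(|\Gamma_1|+|\Gamma_2|)$. As $q_2k\not\equiv\pm1$ and $k<p/2$, Lemma \ref{interval} gives the upper bound for $k$.
\end{proof}

Let $\mathcal P$ be the set of matched pairs $(x,y)$. It has at least $k$ elements. Their differences lie in the lattice
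$$\Lambda=\{(x,y)\in\Z^2:y\equiv q_1kx\bmod p\}=\{(x,y)\in\Z^2:x\equiv q_2ky\bmod p\},$$
which has covolume $p$. Suppose that $\mathcal P$ lies on a line. Let $(\beta_1,\epsilon\beta_2)$ be the primitive vector of $\Lambda$ in its direction, with $\beta_i>0$ and $\epsilon=\pm1$, and define integers $j_1,j_2$ by
\begin{equation}\label{line}
q_1k\beta_1=j_1p+\epsilon\beta_2,\qquad q_2k\beta_2=j_2p+\epsilon\beta_1.
\end{equation}

\begin{lemma}\label{collinear}
Suppose that $\mathcal P$ lies on a line. Then for $i=1,2$ the integers $k,\beta_i,j_i$ are positive and pairwise coprime, and $(k-1)\beta_i\leq k+\gamma_i$. We have
\begin{equation}\label{linebound}
\delta\leq S(j_1,k\beta_1)-S(j_2,k\beta_2)+S(1,\beta_1)+S(1,\beta_2)+\epsilon\frac{(k^2-1)(\beta_1^2-\beta_2^2)}{pk\beta_1\beta_2}.
\end{equation}
For at least one $i$, both $\beta_i\geq2$ and $j_i\geq2$.
\end{lemma}

\begin{proof}
There are at least $k$ points, so $(k-1)\beta_i\leq k+\gamma_i<p$. Both $x$ and $y$ meet every residue class modulo $k$, so $\beta_1$ and $\beta_2$ are prime to $k$. By \eqref{line}, so are $j_1$ and $j_2$. Thus $j_i\neq0$, and $j_i>0$ because $j_ip>-p$. Primitivity means that $\beta_i$ is prime to $j_i$. Applying \eqref{three} to the pairs $q_i/p$ and $j_i/(k\beta_i)$ and subtracting gives \eqref{linebound}.

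If the last assertion fails, one of four cases occurs.

\emph{Case $\beta_1=\beta_2=1$.} Then $q_2k\equiv\epsilon\pmod p$, contrary to Lemma \ref{dual}.

\emph{Case $j_1=j_2=1$.} From \eqref{line} we get $m\beta_1=q_2kj_1+\epsilon j_2$. So $q_2k\equiv-\epsilon\pmod m$, again contrary to Lemma \ref{dual}.

\emph{Case $j_1=\beta_2=1$ and $\beta_1\geq2$.} Here $q_2k\geq p-\beta_1\geq(q_1k-1)\beta_1-1\geq2q_1k-3>q_1k$, contrary to $q_1>q_2$.

\emph{Case $\beta_1=j_2=1$.} Put $\beta=\beta_2$. By \eqref{linebound} and \eqref{recip},
\begin{align*}
k\beta\,\delta&\leq\beta(k-1)(k-2)-(k\beta-1)(k\beta-2)+k(\beta-1)(\beta-2)+\tfrac1p(k^2-1)(\beta^2-1)\\
&=-(k-1)(\beta-1)\big(k\beta+2-\tfrac1p(k+1)(\beta+1)\big).
\end{align*}
This is at most $0$ since $p\geq3$, contrary to \eqref{delta}.
\end{proof}

\begin{proposition}\label{hzero}
We have $h_0(K_2)>0$.
\end{proposition}

\begin{proof}
Suppose $h_0(K_2)=0$. Then $D_2=0$ and $\Gamma_2$ is empty, so the lemmas apply. By Lemma \ref{dual}, $\Gamma_1$ is not empty, and therefore $q_1<p$. Now \eqref{sizes}, \eqref{delta} and \eqref{upper} give
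\begin{equation}\label{T1}
\frac{24q_1T_1}{p}\leq\delta<2q_1.
\end{equation}
Hence $1\leq\gamma_1\leq T_1<p/12$. The support of $P_1$ thus has diameter $k+\gamma_1<7p/12$.

The coordinate $y$ runs over $k$ consecutive values. Each of the $k-1$ corresponding steps of $x$ is congruent to $q_2k$ modulo $p$, so it equals $A$ or $-B$ for fixed positive integers $A\neq B$ with $A+B=p$. Suppose both values occur. Then $A,B<7p/12$, so $A,B>5p/12$, and two successive steps cannot be equal. Some run of at least $k-3$ successive steps begins and ends with the longer step. It moves $x$ by at least $(p+k-3)/2$. It follows that $\gamma_1\geq(p-k-3)/2>(p-6)/4$, which is impossible because $\gamma_1<p/12$ and $p>12$.

So all steps are equal, and $\mathcal P$ lies on a line with $\beta_2=1$. By Lemma \ref{collinear}, $\beta=\beta_1\geq2$ and $j_1\geq2$. The function $P_1$ is the indicator of a symmetric $k$-term progression of difference $\beta$. Lemma \ref{P}(d) gives $24T_1=R$, where $R=(k^2-1)(\beta^2-1)$. From \eqref{line}, \eqref{T1} and \eqref{linebound},
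$$\Big(j_1+\frac\epsilon p\Big)R\leq k\beta\,\delta\leq Q+\frac\epsilon pR,\qquad Q=(k\beta-1)(k\beta-2)+\beta(k-1)(k-2)+k(\beta-1)(\beta-2).$$
Thus $2R\leq Q$. However, since $\beta\geq2$,
$$2R-Q=(k-2)(k+1)\beta(\beta-1)+(8k-4)\beta-2k(k+1)\geq12(k-1)>0.\qedhere$$
\end{proof}

\begin{proposition}\label{large}
We have $a_2<10^{13}$.
\end{proposition}

\begin{proof}
Suppose $a_2\geq10^{13}$.

\emph{Step 1: first estimates.} Since $\delta<2p$, equation \eqref{delta} gives $p^2>12a_2$, so $p>10^7$. Dividing \eqref{upper} by $q_1-q_2$, we find
$$\frac{24a_2}{p}+\frac{p}{q_1q_2}<\frac{q_1+q_2}{q_1-q_2}+\frac1p<2q_1.$$
Hence $p<2q_1^3$ and $a_2<q_1^4/6$, so $q_1>2700$. If $q_2\geq200$, then $\gamma_2<p/200$. If $q_2<200$, the same display gives $T_2\leq a_2<p/20$. In both cases \eqref{sizes} yields
$$\gamma_2<p/20,\qquad|\Gamma_1|+|\Gamma_2|<p/300.$$
So the lemmas apply, and Lemma \ref{dual} gives $k<p/24$.

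\emph{Step 2: $m>20k$.} Suppose $m\leq20k$. By Lemma \ref{dual}, $q_1-q_2<800k^2/(k^2-1)<1100$, so $q_2>1600$. Using $q_i\gamma_i<p$, we have
$$2|u|\leq\frac{q_1k(k+\gamma_1)+k+\gamma_2}{p}<k+\frac{m+2}{q_2}+\frac kp,$$
and the same bound holds for $2|u'|$. Let $e\geq0$ be the least integer with $|u|,|u'|\leq\frac{k-1}{2}+e$ throughout $\mathcal P$. Then $2e<\frac{25}{24}+\frac{m+2}{1600}$. So either $e=0$ or $m>1500e$.

Since $u$ is balanced, it takes every value in $\Z_k$ of absolute value at most $\frac{k-1}{2}-e$. The relation $u'=-q_2ku+mx$ shows that $u'$ is obtained from $u$ modulo $m$ by an affine map of multiplier $-q_2k$. Let $I$ be the set of $k$ central points modulo $m$, and $J$ its image under this map. All but at most $2e$ elements of $J$ are values of $u'$, and at most $2e$ values of $u'$ lie outside $I$. Thus $|J\setminus I|\leq4e$.

By Lemma \ref{dual} we have $k\leq m/\sqrt2$ and $k\not\equiv\pm1\pmod m$. Therefore
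$$\min\{k,m-k\}\geq\max\{2,m/20\}\geq24e+2.$$
Lemma \ref{interval} now gives $q_2k\equiv\pm1\pmod m$, contrary to Lemma \ref{dual}.

\emph{Step 3: $\mathcal P$ lies on a line.} Otherwise $|\mathcal P|\geq3$, and by Pick's theorem the convex hull of $\mathcal P$ has area at least $\frac12(|\mathcal P|-2)p\geq kp/6$. The hull lies in a rectangle of area $(k+\gamma_1)(k+\gamma_2)$. Since $p/(q_1q_2k)<k/m$, we have the contradiction
$$\frac{(k+\gamma_1)(k+\gamma_2)}{kp}<\frac kp+\frac1{q_1}+\frac1{20}+\frac{p}{q_1q_2k}<\frac1{24}+\frac1{2700}+\frac1{20}+\frac1{20}<\frac16.$$

\emph{Step 4: conclusion.} By Lemma \ref{collinear}, $\beta_i\leq2+p/20<p/19$ for both $i$. So \eqref{line} gives $p/q_i<k\beta_i/(j_i-\frac1{19})$. Substituting in $(k-1)\beta_i<k+p/q_i$, we obtain
$$\frac1k+\frac1{\beta_i}+\frac1{j_i-\frac1{19}}>1.$$
Suppose $\beta_i,j_i\geq2$. As $k,\beta_i,j_i$ are pairwise coprime, any two of the three terms add up to less than $6/7$. Hence $k,\beta_i,j_i\leq7$. By Lemma \ref{collinear} this happens for some index $i$; let $l$ be the other index. The last term of \eqref{linebound} is then less than $1$.

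If $\beta_l\leq100$, then \eqref{linebound} gives $\delta<8(\beta_1+\beta_2)+1<10^3$. By \eqref{line},
$$(q_1-q_2)k\beta_1\beta_2=(j_1\beta_2-j_2\beta_1)p+\epsilon(\beta_2^2-\beta_1^2).$$
The coefficient of $p$ is not zero, for otherwise coprimality would give $\beta_1=\beta_2$ and then $q_1=q_2$. It is therefore at least $1$, and $(q_1-q_2)/p>10^{-4}$. Now \eqref{delta} gives $\delta>10^{10}$, a contradiction.

If $\beta_l>100$, then $j_l=1$ by the above. From \eqref{line} we get $q_l/p<1/100<q_i/p$, so $l=2$. Since $S(1,n)>n-3$, inequality \eqref{linebound} gives
$$\delta<49-(k\beta_2-3)+7+\beta_2+1\leq60-\beta_2<0,$$
again a contradiction.
\end{proof}

Together with \eqref{delta}, Propositions \ref{hzero} and \ref{large} prove Theorem \ref{slopes}(b).

\section{L-space knots and cosmetic surgery}

We turn to slopes of the same sign. After taking the mirror image if necessary, we have
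$$S^3_{p/q}(K)\cong-S^3_{p/q'}(K),\qquad p>0,\quad q>q'>0,$$
with $K$ nontrivial. By \cite[Section 9]{OSrat} both manifolds are L-spaces, each $H_*(A_s)$ is a tower, and the finite L-space slopes of $K$ are exactly those $\geq2g-1$. So $h_s=t_s$. As $\rho=p/q$ is not an integer, $\rho>2g-1$. Hence both surgeries have the same set $\Gamma$, with
\begin{equation}\label{Lspace}
\Delta_\Gamma=\Delta_K,\qquad\gamma=2g-1<p/2,\qquad a_2(K)=T\leq g^2.
\end{equation}
Put $\theta=\rho-\gamma$.

\begin{lemma}\label{slack}
We have $\theta>\sqrt\rho$.
\end{lemma}

\begin{proof}
Greene \cite[Theorem 1.1]{Gre} proved that $2g\leq n-\sqrt n$ whenever $n$ is a positive integer and $S^3_n(K)$ is an L-space bounding a smooth negative definite four-manifold with torsion-free $H_1$. We apply this to $n=\lceil\rho\rceil$.

The continued fraction of $p/q$ gives a simply connected positive definite manifold $X$ bounded by $S^3_{p/q}(K)$. It is built by adding $2$-handles to the trace $X_n$ of $n$-surgery. Define $X'$ likewise for $p/q'$, and glue $X$ to $X'$ by the given homeomorphism. The complement of $X_n$ in $X\cup X'$ is positive definite and has boundary $-S^3_n(K)$. It is simply connected, being obtained from $X'$ by adding $2$-handles. Reversing its orientation, we conclude that $\theta>n-2g\geq\sqrt n>\sqrt\rho$.
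\end{proof}

Apply Proposition \ref{match} with $\eta=-1$. If $k=1$, then $qq'\equiv-1\pmod p$, so $S(q,p)+S(q',p)=0$, and \eqref{CW} gives $a_2(K)=0$. Thus $k\geq2$.

Now $P_1=P_2=P$, so the bijection is a permutation $x\mapsto x^+$ of the support of $P$. Write $x\mapsto x^-$ for its inverse. We regard $u$ and $u'$ as the balanced functions
\begin{equation}\label{uu}
u(x)=\frac{qkx-x^+}{p},\qquad u'(x)=\frac{q'kx+x^-}{p}.
\end{equation}
Let $x_0=(k+\gamma)/2$ be the largest point of the support. Since $x_0<p/2$, the values $u(x)$ and $u'(x)$ are the points of $\Z_k$ nearest to $qkx/p$ and $q'kx/p$. So $u$ and $u'$ are odd and nondecreasing, and $|u'|\leq|u|$. As they are balanced,
\begin{equation}\label{u0}
\frac{k-1}{2}\leq u'(x_0)\leq u(x_0)\leq\frac{(qk+1)x_0}{p}.
\end{equation}

\begin{lemma}\label{central}
We have $2(k-1)\rho\leq(k+2)(k+\gamma)$.
\end{lemma}

\begin{proof}
Put $n_0=k-1-u(x_0)\in\Z_k$. We claim that $n_0\leq(q+q')x_0/p$, and for this we may assume $n_0\geq0$.

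Let $n\in\Z_k$ with $|n|\leq n_0$. No other value of $u$ is congruent to $n$ modulo $k$. So the fiber $u^{-1}(n)$ consists of all $x$ for which $x^+$ lies in a certain class modulo $k$. On this fiber $x^+=qkx-pn$ is monotone in $x$. By Lemma \ref{P}(a), the values of $P$ along the fiber are $+1,-1,\dots,+1$.

These fibers are consecutive blocks of the support, placed symmetrically about $0$. Hence the odd step function $\Phi(\xi)=\sum_{x<\xi}P(x)-k/2$ jumps between $n-\frac12$ and $n+\frac12$ at each point of $u^{-1}(n)$. The same argument applies to the fibers of $u'$. It follows that $u(x)=u'(x)$ whenever $|u(x)|\leq n_0$. For $x\in u^{-1}(n_0)$, equation \eqref{uu} then gives
$$(q-q')n_0=qu'(x)-q'u(x)=\frac{qx^-+q'x^+}{p}\leq\frac{(q+q')x_0}{p}.$$
This proves the claim. Together with \eqref{u0} it yields $k-1\leq(qk+1+q+q')x_0/p\leq(k+2)x_0/\rho$.
\end{proof}

\begin{lemma}\label{smallk}
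If $g\geq10^4$, then $k\leq\theta$.
\end{lemma}

\begin{proof}
We have $\rho>19999$, and $\theta>141$ by Lemma \ref{slack}. The function $f(z)=2(z-1)\rho-(z+2)(z+\gamma)$ is concave, with $f(\theta)=(\theta-4)\rho>0$ and $f(\rho+\theta-6)=6\theta-24>0$. Suppose $k>\theta$. As $f(k)\leq0$ by Lemma \ref{central}, we get $k>\rho+\theta-6>\rho$. Since $k<p/2$, this forces $q\geq3$, so $2x_0=k+\gamma<5p/6$. By Lemma \ref{P}(b) the support contains $c$ consecutive points, where
$$c=k-\gamma-1>2\theta-7>275.$$

Modulo $p$, the $j$th iterate of $x\mapsto x^+$ is affine with multiplier $w^j$, where $w=qk$. By Dirichlet's theorem, $\|bw^j\|\leq p/6$ for some $1\leq b\leq5$. Take two of the $c$ points at distance $b$. Their images differ by less than $5p/6$, hence exactly by the least residue of $bw^j$. So $\lfloor(c-1)/b\rfloor\,\|bw^j\|\leq2x_0$. The least residue $z_j$ of $60w^j$ therefore satisfies $|z_j|\leq120x_0/(c-5)$ for every $j\geq0$.

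From $qq'k^2\equiv-1$ we get $q'z_{j+2}+qz_j\equiv0\pmod p$. Choose $j$ with $|z_j|$ maximal. Then $z_j\neq0$ because $p>60$, and $q'z_{j+2}+qz_j\neq0$ because $q>q'$. Hence $p<2q|z_j|$, and so
$$c-5<\frac{240x_0}{\rho}=\frac{120(c+2\gamma+1)}{\rho}<240+\frac{c}{100}.$$
This gives $c<250$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes}(c)]
By Lemma \ref{smallk}, $2x_0\leq\rho$. So \eqref{u0} gives $2u(x_0)\leq k+1/q<k+1$, and therefore $u(x_0)=u'(x_0)=(k-1)/2$. By \eqref{uu},
$$(q-q')kx_0=x_0^++x_0^-\leq2x_0.$$
Thus $k=2$ and $q'=q-1$.

Now $u(x)=u'(x)=\pm\frac12$ according to the sign of $x$, so $2x=x^++x^-$ for all $x$. Applying this to the largest point of each cycle shows that $x^+=x$ for all $x$. Hence $(2q-1)x=\pm p/2$, and the support consists of the two points $\pm x_0=\pm n/2$, where $n=2g+1$. This says that
$$(t^{1/2}+t^{-1/2})\Delta_K(t)=t^{n/2}+t^{-n/2},\qquad p=n(2q-1).$$
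So $\Delta_K=\Delta_{T_{2,n}}$. Finally $p$ divides $4qq'+1=(2q-1)^2$. Hence $2q-1=n(2j+1)$ for some $j\geq0$, and the slopes are \eqref{rong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The knot is nontrivial, and one of $V_K''(1)$, $V_K'''(1)$ is nonzero. So it has no purely cosmetic surgeries by \cite[Theorem 1.1]{IW}. Ito \cite[Corollary 1.3(ii)]{Ito} proved that $S^3_r(K)\cong-S^3_{-r}(K)$, with $r\neq0,\infty$, forces the vanishing of
$$v_3(K)=-\tfrac1{36}\big(V_K'''(1)+3V_K''(1)\big).$$
It remains to exclude $S^3_r(K)\cong-S^3_{r'}(K)$ with $r'\neq\pm r$.

Under (a) we have $a_2(K)\leq0$, contrary to Theorem \ref{slopes}(a). Under (b) we have $a_2(K)>10^{13}$, so $rr'>0$ by Theorem \ref{slopes}(b). Then $g>10^4$ by \eqref{Lspace}, and Theorem \ref{slopes}(c) contradicts the assumption on $\Delta_K$. Under (c), Theorem \ref{slopes}(b) excludes $rr'<0$, and $rr'>0$ would make $K$ an L-space knot.
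\end{proof}

\section{Examples of alternating knots, positive knots and Whitehead doubles}

The following consequence of Theorem \ref{slopes} covers all our examples.

\begin{proposition}\label{onesided}
Let $K$ be a nontrivial knot with $h_0(K)h_0(\mK)=0$ which is not an L-space knot. If $r,r'$ are chirally cosmetic slopes, then $r'=-r$, $h_0(K)=h_0(\mK)=0$ and $v_3(K)=0$.
\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{main}(c), we have $r'=-r$ and $v_3(K)=0$. Then $S^3_{|r|}(K)\cong S^3_{|r|}(\mK)$, so by \eqref{sumd} the two knots have the same value of $D$. It vanishes for one of them, hence for both.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alt}]
An alternating knot has $h_0(K)=\max\{0,\lceil-\sigma(K)/4\rceil\}$ by \cite[Corollary 1.5]{OSalt}. So $h_0(K)h_0(\mK)=0$, and both factors vanish only if $\sigma(K)=0$. The nontrivial alternating L-space knots are the $(2,n)$ torus knots \cite[Theorem 1.5]{OSlens}. Proposition \ref{onesided} now applies.
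\end{proof}

For the remaining examples, recall that a knot has $h_0=0$ if it can be unknotted by changing negative crossings to positive ones; see \cite{BCG}. Hence $h_0(K)h_0(\mK)=0$ for positive knots and for knots of unknotting number one.

\begin{corollary}
A nontrivial positive knot which is not an L-space knot has no chirally cosmetic surgeries.
\end{corollary}

\begin{proof}
Such a knot has $v_3\neq0$ by \cite{Sto}, so this follows from Proposition \ref{onesided}.
\end{proof}

\begin{corollary}
Let $D_+(K,n)$ be the positive $n$-twisted Whitehead double of $K$. If $n(n-1)\neq4a_2(K)$ and $D_+(K,n)$ is not a trefoil, then its Dehn surgeries are pairwise non-homeomorphic.
\end{corollary}

\begin{proof}
By \cite[Proposition 5.1]{IW}, $v_3(D_+(K,n))=\frac12n(n-1)-2a_2(K)\neq0$. So the double is nontrivial, and its genus and unknotting number are both one. The only L-space knots of genus one are the trefoils \cite{Ghi}. Theorem \ref{main}(c) gives the result.
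\end{proof}

\begin{remark}
Varvarezos \cite{Var} excluded chirally cosmetic surgeries on $D_+(K,n)$ when $a_2(K)=0$ and $|n|\geq5$, and for certain smaller $n$ under a condition on $\tau(K)$.
\end{remark}

\end{document}
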